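\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{Maximal amplitudes and infinite-soliton limits for the Fokas-Lenells equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a stable plane wave the Fokas-Lenells equation has regular solitons of two kinds,
distinguished by the sign of the norming constant. I find the exact maximal amplitude
of an $N$-soliton collision for arbitrary eigenvalues and signs. Only the eigenvalues
at which the sign changes contribute to it. I then describe all $N\to\infty$ limits
of solutions with a bounded number of sign changes. The closure of the set of dark
solitons is homeomorphic to the Schur class, with $N$-dark solitons corresponding to
the Blaschke products of degree $N$. The closure of the set of solutions with at most
$J$ sign changes is compact and is obtained from it by $J$ explicit B\"acklund
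transformations.
\end{abstract}

\section{Introduction.}

The subject of this work is the Fokas-Lenells equation (FLE) \cite{F,L,LF},
\begin{equation}
  u_{xy}+u+2i|u|^{2}u_{x}=0,
\label{fle}
\end{equation}
which will mostly be used as the first-order system
\begin{equation}
  iu_{x}=p, \qquad ip_{y}=u+2|u|^{2}p.
\label{sys}
\end{equation}
The opposite sign of the nonlinearity is obtained by complex conjugation.

Vekslerchik \cite{V} derived the $N$-dark soliton solutions of the FLE by reducing it
to the Ablowitz-Ladik (AL) hierarchy. Matsuno \cite{M} extended them to all stable
plane waves, showed that they include anti-dark solitons, and calculated the
one-soliton amplitudes and the phase shifts. Later work gave algebro-geometric
solutions \cite{ZFH}, inverse scattering with nonzero boundary conditions \cite{ZF},
vectorial Darboux transformations \cite{MY} and localized solutions on elliptic
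backgrounds \cite{FTY}.

Here I address two further questions: how high an $N$-soliton solution can be, and
what it can converge to when $N\to\infty$. For the defocusing nonlinear Schr\"odinger
(NLS) equation the answers are known. Lundina and Marchenko \cite{LM} proved
precompactness of the set of dark solitons, and reflectionless operators have been
parametrized by a single Herglotz function \cite{HMR,RZ}. This idea is the model for
section \ref{sec-schur}. Particular limits (soliton gases) have recently been
constructed for the NLS and derivative NLS (DNLS) equations \cite{BWYZ,WW}. Additive
formulae for maximal amplitudes are known for finite-gap solutions of these equations
\cite{BT,W} and, by iteration of Darboux transformations, for NLS breathers
\cite{CANB}.

In contrast to the defocusing NLS case, the spectral problem of the FLE is not
self-adjoint, and norming constants of both signs give regular solutions. It turns out
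that both questions are governed not by $N$ but by the number $J$ of sign changes in
the sequence of norming constants ordered by eigenvalue. The main results are the exact
amplitudes (\ref{amp-p}), (\ref{amp-u}) for every choice of signs, and the complete
description (\ref{closure}) of the limits for every $J$. The latter extends the soliton
families of \cite{V,M} to compact families of global solutions that depend on an
arbitrary analytic function bounded by one.

The main tool is a nonsingular B\"acklund transformation (section \ref{sec-bt}) which
adds one soliton and reverses the signs of all solitons with smaller eigenvalues
(section \ref{sec-sol}). After treating the case $J=0$ (section \ref{sec-schur}), I use
it to obtain the amplitudes (section \ref{sec-amp}) and the limits (section
\ref{sec-lim}). Section \ref{sec-lat} relates the dark solitons to a semi-infinite AL
lattice. Throughout, convergence of solutions means uniform convergence, with all
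derivatives, on compact subsets of $\mathbb{R}^{2}$.

\section{B\"acklund transformation. \label{sec-bt}}

Consider the linear system
\begin{equation}
  i\psi_{x}=\begin{pmatrix}\frac12\zeta^{2}&-\zeta p\\[1mm]
  \zeta\bar p&-\frac12\zeta^{2}\end{pmatrix}\psi,
  \qquad
  i\psi_{y}=\begin{pmatrix}\frac12\zeta^{-2}+|u|^{2}&\zeta^{-1}u\\[1mm]
  -\zeta^{-1}\bar u&-\frac12\zeta^{-2}-|u|^{2}\end{pmatrix}\psi
\label{lax}
\end{equation}
with $\zeta>0$. Its compatibility conditions are
\[
  \zeta\left(ip_{y}-u-2|u|^{2}p\right)+\zeta^{-1}\left(iu_{x}-p\right)=0,
  \qquad
  i\left(|u|^{2}\right)_{x}=\bar up-u\bar p .
\]
They follow from (\ref{sys}), and they imply (\ref{sys}) if they hold for two values
of $\zeta$.

Let $u$ be a smooth solution of the FLE on $\mathbb{R}^{2}$, let $z>0$ and $|\eta|=1$.
Take the solution of (\ref{lax}) with $\zeta=z$ and $\psi(0,0)=(\eta,1)^{T}$. It never
vanishes, and $|\psi_{1}|^{2}-|\psi_{2}|^{2}$ is constant. Hence
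$\chi=\psi_{1}/\psi_{2}$ is a smooth function with $|\chi|=1$, and
\begin{equation}
  i\chi_{x}=z^{2}\chi-z\left(p+\bar p\chi^{2}\right),
  \qquad
  i\chi_{y}=\left(z^{-2}+2|u|^{2}\right)\chi+z^{-1}\left(u+\bar u\chi^{2}\right).
\label{ric}
\end{equation}
Define
\begin{equation}
  \mathcal{T}_{z,\eta}:\quad u\to\tilde u,
  \qquad
  \tilde u(x,y)=U(x,-y),
  \qquad
  U=\bar u+z^{-1}\bar\chi .
\label{bt}
\end{equation}
As far as the $x$-dependence is concerned, this is the one-fold Darboux transformation
of the DNLS equation \cite{S,XHW}. For the FLE it has to be accompanied by the
reflection of $y$. It has the following properties:

\begin{itemize}
\item
$\tilde u$ is a smooth solution of the FLE on $\mathbb{R}^{2}$ which depends
continuously on $(u,z,\eta)$.
\item
With the left-hand sides taken at $(x,-y)$ and the right-hand sides at $(x,y)$,
\begin{equation}
  |\tilde u|=\left|u+z^{-1}\chi\right|, \qquad |\tilde u_{x}|=|p-z\chi| .
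\label{step}
\end{equation}
\end{itemize}

To prove them, note that the first of equations (\ref{ric}) gives
\[
  Q\equiv iU_{x}=\bar\chi^{2}(p-z\chi),
\]
which yields (\ref{step}). The second one can be written as $\bar\chi_{y}=iW\bar\chi$
with $W=|u|^{2}+|U|^{2}$. Therefore
\begin{align*}
  -iQ_{y}&=2W\bar\chi^{2}p-\bar\chi^{2}\left(u+2|u|^{2}p\right)-zW\bar\chi\\
  &=2|U|^{2}Q+z\left(|U|^{2}-|u|^{2}\right)\bar\chi-\bar\chi^{2}u
  \;=\;2|U|^{2}Q+U,
\end{align*}
which is (\ref{sys}) with $y$ reversed. Continuity follows from the continuous
dependence of solutions of (\ref{lax}) on the coefficients and on the initial value.

\section{Solitons on a plane wave. \label{sec-sol}}

Fix two numbers $0<a<b$ for the rest of the paper. For $\sigma=\pm1$ put
\begin{equation}
  r=\frac{b+\sigma a}{2},\qquad s=\frac{b-\sigma a}{2},\qquad
  \kappa=r^{2}-s^{2}=\sigma ab,\qquad
  \varphi=\kappa x+\frac{r^{2}+s^{2}}{\kappa^{2}}\,y+\varphi_{0}
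\end{equation}
with real $\varphi_{0}$. Then $u=(s/\kappa)e^{-i\varphi}$ solves the FLE. Every nonzero
plane wave satisfying the stability condition $\kappa(1+\kappa|u|^{2})>0$ of \cite{M}
has this form for some $a$, $b$, $\sigma$. Introduce
\begin{equation}
  \Lambda(w)=\frac{(r+sw)(s+rw)}{w},
  \qquad
  \xi(w)=-irs\left(w-w^{-1}\right)\left(x-\frac{y}{\kappa\Lambda(w)}\right)
\end{equation}
and, for $|w|=1$,
\begin{equation}
  \zeta(w)=|r+sw|,\qquad \mu(w)=\frac{s+rw}{\zeta(w)},\qquad
  \nu(w)=\frac{r+sw}{\zeta(w)} .
\end{equation}
On the unit circle $\xi$ is real, $\zeta^{2}=\Lambda$, $|\mu|=|\nu|=1$ and $\mu\nu=w$.
The function $\zeta(e^{i\vartheta})$ decreases from $b$ to $a$ as $\vartheta$ grows
from $0$ to $\pi$.

An $N$-soliton solution, $N\ge0$, is specified by $\sigma$, $\varphi_{0}$, the
eigenvalues
\[
  a<\zeta_{1}<\dots<\zeta_{N}<b,\qquad
  \zeta_{k}=\zeta(w_{k}),\quad w_{k}=e^{i\vartheta_{k}},\quad 0<\vartheta_{k}<\pi,
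\]
and nonzero real constants $c_{k}$. For a vector $d=(d_{1},\dots,d_{N})$ let
\begin{equation}
  \Delta[d]=\det\left|\delta_{jk}+
  \frac{c_{k}e^{\xi(w_{k})}d_{k}}{\sin\frac12(\vartheta_{j}+\vartheta_{k})}
  \right|_{j,k=1}^{N},
  \qquad
  \omega^{m}_{n}=\Delta\left[\boldsymbol\mu^{m}\boldsymbol\nu^{n}\right],
\end{equation}
where $\boldsymbol\mu$ and $\boldsymbol\nu$ have components $\mu_{k}=\mu(w_{k})$ and
$\nu_{k}=\nu(w_{k})$, and vectors are multiplied componentwise. The solution is
\begin{equation}
  u=\frac{s}{\kappa}\,e^{-i\varphi}\,\frac{\omega^{2}_{-1}}{\omega^{0}_{1}} .
\label{sol}
\end{equation}
For $\kappa=1$ this is the formula of \cite{V}, and in general it is the family of
\cite{M} in another parametrization. For $\sigma=1$ a soliton is dark if $c_{k}>0$ and
anti-dark if $c_{k}<0$.

It is convenient to attach signs to the endpoints as well:
\begin{equation}
  \zeta_{0}=a,\quad \zeta_{N+1}=b,\qquad
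  (\varepsilon_{0},\varepsilon_{1},\dots,\varepsilon_{N},\varepsilon_{N+1})
  =(\sigma,\operatorname{sgn}c_{1},\dots,\operatorname{sgn}c_{N},1).
\end{equation}
The set of \emph{sign changes} is
\begin{equation}
  \mathcal{I}=\{k:\ 0\le k\le N,\ \varepsilon_{k}\ne\varepsilon_{k+1}\},
\end{equation}
so that $\sigma=(-1)^{|\mathcal{I}|}$. I need two facts about the functions
(\ref{sol}):

\begin{itemize}
\item[(A)]
For any choice of signs $\omega^{0}_{1}$ has no zeros on $\mathbb{R}^{2}$, and
(\ref{sol}) solves the FLE.
\item[(B)]
Let $\zeta_{l}<z<\zeta_{l+1}$. For all but two values of $\eta$,
$\mathcal{T}_{z,\eta}u$ is an $(N+1)$-soliton solution with the additional eigenvalue
$z$ and the signs
\begin{equation}
  (-\varepsilon_{0},\dots,-\varepsilon_{l},\ \pm1,\
  \varepsilon_{l+1},\dots,\varepsilon_{N+1}).
\label{signs}
\end{equation}
The two exceptional values cut the circle $|\eta|=1$ into two arcs, one for each choice
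of the new sign. Every $(N+1)$-soliton solution arises in this way, with $z$ equal to
any one of its eigenvalues.
\end{itemize}

The proof uses explicit solutions of (\ref{lax}). Let $t(w)$ be the vector with
components
\begin{equation}
  t_{k}(w)=\frac{w-w_{k}}{ww_{k}-1},
  \qquad
  t_{k}(e^{i\vartheta})=
  \frac{\sin\frac12(\vartheta-\vartheta_{k})}{\sin\frac12(\vartheta+\vartheta_{k})} .
\label{tk}
\end{equation}
It satisfies
\begin{equation}
  t(1/w)=1/t(w),\qquad t(0)=\boldsymbol\mu\boldsymbol\nu,\qquad
  t(-s/r)=\boldsymbol\mu/\boldsymbol\nu .
\label{tval}
\end{equation}
Put $\omega^{m}_{n}(w)=\Delta[\boldsymbol\mu^{m}\boldsymbol\nu^{n}t(w)]$ and
\begin{equation}
  X(w)=\frac{\omega^{1}_{0}(w)}{\omega^{0}_{1}},\qquad
  Y(w)=\frac{\omega^{-1}_{0}(w)}{\omega^{0}_{-1}},\qquad
  p=s\,e^{-i\varphi}\,\frac{\omega^{2}_{1}\,\omega^{0}_{-1}}{(\omega^{0}_{1})^{2}} .
\label{xy}
\end{equation}
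Complex conjugation changes the signs of both indices of $\omega^{m}_{n}$, and of
$\omega^{m}_{n}(w)$ if $|w|=1$. In particular, $X=\bar Y$ on the unit circle. It is
shown in the appendix that
\begin{equation}
  r(s+rw)\,\omega^{0}_{1}\,\omega^{1}_{-2}(w)
  =s(r+sw)\,\omega^{2}_{-1}\,\omega^{-1}_{0}(w)
  +\kappa w\,\omega^{0}_{-1}\,\omega^{1}_{0}(w)
\label{alg}
\end{equation}
and that, wherever $\omega^{0}_{1}\ne0$, the vector
\begin{equation}
  \psi(w)=e^{\xi(w)/2}
  \begin{pmatrix}\mu(w)\,e^{-i\varphi/2}X(w)\\ e^{i\varphi/2}\,Y(w)\end{pmatrix},
  \qquad |w|=1,\quad w\ne\bar w_{k},
\label{psi}
\end{equation}
solves (\ref{lax}) with $\zeta=\zeta(w)$ and with $u$, $p$ given by (\ref{sol}),
(\ref{xy}).

Suppose that $\omega^{0}_{1}$ has no zeros for all data with $N$ solitons, which is
trivial for $N=0$. Take $w=e^{i\vartheta}$ with $0<\vartheta<\pi$,
$\vartheta\ne\vartheta_{k}$, and write $z$, $\mu$, $\nu$ for $\zeta(w)$, $\mu(w)$,
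$\nu(w)$. All determinants tend to $1$ as $x\to-\infty$, and $\mu$ is not real, so
$\psi(w)$ and $\psi(\bar w)$ are linearly independent. Thus (\ref{lax}) is compatible
for infinitely many $\zeta$, and $u$, $p$ solve (\ref{sys}).

For real $g$ introduce
\begin{equation}
  \Omega^{m}_{n}=\omega^{m}_{n}(\bar w)+g\,e^{\xi(w)}\mu^{m}\nu^{n}\,\omega^{m}_{n}(w).
\end{equation}
By the expansion (\ref{exp}) of the appendix, $\Omega^{m}_{n}$ is the determinant
$\omega^{m}_{n}$ of order $N+1$ with the constants $c_{k}/t_{k}(w)$ at $\zeta_{k}$ and
$g\sin\vartheta$ at $z$. On the other hand,
\[
  \psi(\bar w)+\frac{g}{\mu}\,\psi(w)=e^{-\xi(w)/2}
  \begin{pmatrix}\mu^{-1}e^{-i\varphi/2}\,\Omega^{1}_{0}/\omega^{0}_{1}\\[1mm]
  e^{i\varphi/2}\,\Omega^{-1}_{0}/\omega^{0}_{-1}\end{pmatrix}
\]
is a nontrivial solution of (\ref{lax}) whose components have equal moduli. Hence
$\Omega^{1}_{0}$ has no zeros, and one can use in (\ref{bt}) the function
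\[
  \chi=\frac{e^{-i\varphi}}{\mu}\,
  \frac{\omega^{0}_{-1}\Omega^{1}_{0}}{\omega^{0}_{1}\Omega^{-1}_{0}} .
\]
The value $\eta=\chi(0,0)$ is a nonconstant M\"obius function of $g$, so it runs over
the unit circle once when $g$ runs over $\mathbb{R}\cup\{\infty\}$. The exceptional
values in (B) correspond to $g=0,\infty$.

Now add (\ref{alg}) at $\bar w$, multiplied by $\nu/z$, to (\ref{alg}) at $w$,
multiplied by $ge^{\xi(w)}/(z\mu\nu)$:
\[
  \frac{r\nu}{\mu}\,\omega^{0}_{1}\Omega^{1}_{-2}
  =s\,\omega^{2}_{-1}\Omega^{-1}_{0}+\frac{\kappa}{z\mu}\,\omega^{0}_{-1}\Omega^{1}_{0}.
\]
Division by $\kappa e^{i\varphi}\omega^{0}_{1}\Omega^{-1}_{0}$ and conjugation lead to
\begin{equation}
  \bar u+\frac{\bar\chi}{z}=\frac{r\mu}{\kappa\nu}\,e^{i\varphi}\,
  \frac{\Omega^{-1}_{2}}{\Omega^{1}_{0}} .
\label{new}
\end{equation}
The change $\sigma\to-\sigma$ interchanges $r$ with $s$ and $\mu$ with $\nu$, that is,
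upper with lower indices. It also replaces $\xi(x,y)$ by $\xi(x,-y)$ and $\varphi(x,y)$
by $-\varphi(x,-y)$ plus a constant. So (\ref{new}) taken at $(x,-y)$ is formula
(\ref{sol}) with $N+1$ solitons on the background $-\sigma$.

By (\ref{tk}), $t_{k}(w)<0$ exactly when $\zeta_{k}<z$, which gives (\ref{signs}) with
the new sign equal to $\operatorname{sgn}g$. The new constants and phase can be
prescribed arbitrarily by choosing $c_{k}$, $g$ and $\varphi_{0}$. This proves (B).
Since the new denominator $\Omega^{1}_{0}$ has no zeros, it also completes the
induction for (A).

One more remark will be used repeatedly. Setting $c_{k}=0$ removes the $k$-th soliton,
so by (A) every soliton solution is a limit of solutions containing additional solitons
with any prescribed eigenvalues and signs.

\section{Dark solitons and Schur functions. \label{sec-schur}}

In this section $\mathcal{I}=\varnothing$, that is, $r>s$ and all $c_{k}>0$. Denote by
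$\mathcal{M}_{0}$ the set of all such solutions, with arbitrary $N$. Let $\mathcal{S}$
be the Schur class of functions analytic and bounded by $1$ in the disc $|w|<1$, with
the topology of locally uniform convergence. It is compact, and its topology is given
by the norm $\|B\|=\max_{|w|=\rho}|B(w)|$, where I fix $s/r<\rho<1$. To a solution
(\ref{sol}) assign the function
\begin{equation}
  B(w;x,y)=e^{-i\varphi}\,X(w)/Y(w).
\end{equation}
By (\ref{tval}),
\begin{equation}
  p=s\,B(0;x,y),\qquad u=\frac{s}{\kappa}\,B(-s/r;x,y).
\label{trace}
\end{equation}
The results of this section are the following:

\begin{itemize}
\item[(C)]
The assignment $u\mapsto B(\,\cdot\,;0,0)$ is a bijection between the $N$-dark soliton
solutions and the Blaschke products of degree $N$.
\item[(D)]
Its inverse extends to a homeomorphism $B\mapsto u_{B}$ of $\mathcal{S}$ onto the
closure $\overline{\mathcal{M}}_{0}$. Every $u_{B}$ is a smooth global solution of the
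FLE, and
\begin{equation}
  |u_{B}|\le\frac{b-a}{2ab},\qquad |\partial_{x}u_{B}|\le\frac{b-a}{2}.
\label{dark}
\end{equation}
\end{itemize}

I first show that $B$ is a Blaschke product. A shift of $(x,y)$ only rescales $c_{k}$
by positive factors and changes $\varphi_{0}$, so let $x=y=0$. The function $Y$ has the
form
\begin{equation}
  Y(w)=\frac{P(w)}{\prod_{k}(1-w_{k}w)},\qquad \deg P\le N,
\label{form}
\end{equation}
with a polynomial $P$, and $|Y(0)|=1$. Since $t_{k}(w_{k})=0$ and
$(1-w_{k}w)t_{k}(w)\to2i\sin\vartheta_{k}$ as $w\to\bar w_{k}$, expansion (\ref{exp})
gives
\begin{equation}
  \lim_{w\to\bar w_{k}}(1-w_{k}w)Y(w)=2ic_{k}\,\mu_{k}^{-1}\,Y(w_{k}).
\label{res}
\end{equation}
For any function $Y$ satisfying (\ref{form}) and (\ref{res}) consider
\begin{equation}
  H(w)=\frac{r+sw}{1-w^{2}}\,Y(w)\,\overline{Y(\bar w)}
  =\sum_{v}\frac{h_{v}}{1-\bar vw},
\end{equation}
where $v$ runs over the points $\pm1$, $w_{k}$, $\bar w_{k}$. The coefficients of this
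partial fraction expansion are
\begin{equation}
  h_{\pm1}=\frac{r\pm s}{2}\,|Y(\pm1)|^{2},\qquad
  h_{\bar w_{k}}=\overline{h_{w_{k}}}=
  \frac{c_{k}\zeta_{k}}{\sin\vartheta_{k}}\,|Y(w_{k})|^{2}.
\label{weights}
\end{equation}
They are nonnegative and their sum is $H(0)=r|Y(0)|^{2}$. This has two consequences.
First, $Y(0)=0$ implies $Y\equiv0$, so (\ref{form}) and (\ref{res}) determine $Y$ up to
a constant factor. Second, $\operatorname{Re}H\ge r|Y(0)|^{2}/2$ for $|w|<1$, so the
polynomial $P$ of the soliton solution has no zeros in the disc.

It has no zeros on the circle either. For $w\ne\bar w_{k}$ this holds because
(\ref{psi}) is a nontrivial solution of (\ref{lax}) with $|\psi_{1}|=|\psi_{2}|$, and
for $w=\bar w_{k}$ it then follows from (\ref{res}). As
$X(w)=\overline{Y(1/\bar w)}$, the function $B$ is a unimodular multiple of $P^{*}/P$,
where $P^{*}(w)=w^{N}\overline{P(1/\bar w)}$. Thus it is a Blaschke product of degree
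$N$.

Conversely, any Blaschke product of degree $N$ can be written as $B=P^{*}/P$, where
$\deg P\le N$ and $P$ has no zeros in $|w|\le1$. Then
\[
  G(w)=w\,\frac{s+rw}{r+sw}\,B(w)\,\overline{B(\bar w)}
\]
is a Blaschke product of degree $2N+2$ with real coefficients, and $G(\pm1)=1$. The
argument of $G$ has positive derivative along the unit circle. Hence the equation $G=1$
has $2N+2$ simple roots $v$, all on the circle, and $vG'(v)>0$ at each of them. Denote
them by $\pm1$, $w_{k}$, $\bar w_{k}$ and define $Y$ by (\ref{form}). Comparing zeros
and the values at $w=0$ one gets
\[
  (r+sw)\,P(w)\overline{P(\bar w)}\,\bigl(1-G(w)\bigr)
  =r|P(0)|^{2}(1-w^{2})\prod_{k}(1-w_{k}w)(1-\bar w_{k}w).
\]
This means that $H=r|Y(0)|^{2}/(1-G)$, so $h_{v}=r|Y(0)|^{2}/(vG'(v))>0$. Define
$c_{k}$ by (\ref{res}). By (\ref{weights}) these numbers are positive. By the
uniqueness established above, $Y$ is proportional to the function (\ref{xy}) of the
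dark soliton solution with the data $w_{k}$, $c_{k}$. A suitable $\varphi_{0}$ then
gives $B(\,\cdot\,;0,0)=B$.

Next consider the dependence on $x$ and $y$. On the unit circle $\mu(w)B$ is the ratio
of the components of (\ref{psi}), so it solves (\ref{ric}) with $z=\zeta(w)$. Since $B$
is rational in $w$, it follows that for all $w$
\begin{align}
  iB_{x}&=(r+sw)\,\frac{(s+rw)B-p}{w}-\bar p\,(s+rw)B^{2},
\label{bx}\\
  iB_{y}&=\frac{wB+(r+sw)u}{(r+sw)(s+rw)}+2|u|^{2}B+\frac{\bar u\,wB^{2}}{r+sw}.
\label{by}
\end{align}
After the substitution (\ref{trace}) these are closed equations for $B$, and the
singularities at $w=0$ and $w=-s/r$ are removable. The coefficients are bounded on
$|w|=\rho$, and $|B(0)|,|B(-s/r)|\le\|B\|$. So the right-hand sides are continuous
real-polynomial maps of the Banach space of functions analytic in $|w|<\rho$ and
continuous up to the boundary. In particular, they are Lipschitz on $\mathcal{S}$ with
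a constant $C=C(a,b,\rho)$. By Gronwall's inequality, any two $\mathcal{S}$-valued
solutions $B$ and $\hat B$ satisfy
\begin{equation}
  \|B(\,\cdot\,;x,y)-\hat B(\,\cdot\,;x,y)\|\le
  e^{C(|x|+|y|)}\,\|B(\,\cdot\,;0,0)-\hat B(\,\cdot\,;0,0)\| .
\label{gron}
\end{equation}
Hence $B(\,\cdot\,;0,0)$ determines $u$.

The function $u$ also determines $B$. If two $\mathcal{S}$-valued solutions give the
same $u$ and $p$, their difference $\delta$ satisfies
\[
  i\delta_{x}=\bigl[\Lambda(w)-\bar p\,(s+rw)(B+\hat B)\bigr]\delta .
\]
Suppose that $\delta_{n}(x,y)w^{n}$ is the first term of its Taylor series which is not
identically zero. The left-hand side is $O(w^{n})$, while the right-hand side contains
$rs\,\delta_{n}w^{n-1}$. This contradiction shows that $\delta=0$ and completes the
proof of (C).

To prove (D) recall Carath\'eodory's theorem (see \cite{G}, chapter I, theorem 2.1 and
its proof): for any $B\in\mathcal{S}$ and any $n$ there is a Blaschke product of degree
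at most $n$ with the same first $n$ Taylor coefficients. By the Schwarz lemma it is
within $2\rho^{n}$ of $B$. The constant in (\ref{gron}) does not depend on the number
of solitons. Therefore the flow on Blaschke products extends continuously to
$\mathcal{S}$, and the extension takes values in $\mathcal{S}$ and solves (\ref{bx}),
(\ref{by}).

By repeated use of these equations, every derivative of $B$ with respect to $x$ and $y$
is a continuous polynomial function of $B$. So the map $B\mapsto u_{B}$ defined by
(\ref{trace}) is continuous together with all derivatives, and $u_{B}$, $p$ solve
(\ref{sys}). The map is injective by the previous paragraph. Its image is compact and
contains $\mathcal{M}_{0}$ as a dense subset. Thus it is a homeomorphism onto
$\overline{\mathcal{M}}_{0}$. Finally, (\ref{dark}) follows from (\ref{trace}) and
$|B|\le1$.

The construction is effective. For any $B\in\mathcal{S}$ it gives a solution $u_{n}$ of
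the form (\ref{sol}), with at most $n$ dark solitons, such that
\begin{equation}
  |u_{B}-u_{n}|\le\frac{b-a}{ab}\,\rho^{n}e^{C(|x|+|y|)} .
\end{equation}
The limit need not retain the background. For example, $B=0$ gives $u_{B}\equiv0$.

\section{Maximal amplitudes. \label{sec-amp}}

The first main result is the following:

\begin{itemize}
\item[(E)]
Fix the eigenvalues $\zeta_{k}$ and the signs $\varepsilon_{k}$. Then
\begin{align}
  \sup|u_{x}|&=\frac{b-a}{2}+\sum_{k\in\mathcal{I}}\zeta_{k},
\label{amp-p}\\
  \sup|u|&=\frac{b-a}{2ab}+\sum_{k\in\mathcal{I}}\frac{1}{\zeta_{k+1}},
\label{amp-u}
\end{align}
where the suprema are taken over $(x,y)$ and over the positions of the solitons, that
is, over $|c_{1}|,\dots,|c_{N}|$.
\end{itemize}

I begin with the upper bound in (\ref{amp-p}). If $0\in\mathcal{I}$, approximate $u$ by
solutions with an additional soliton of sign $\varepsilon_{0}$ and eigenvalue
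$a+\delta<\zeta_{1}$. This increases the right-hand side by $\delta$ only, so it is
enough to consider the case $0\notin\mathcal{I}$. Let $k=\min\mathcal{I}\ge1$. By (B),
$u=\mathcal{T}_{\zeta_{k},\eta}\,u'$, where $u'$ has the remaining eigenvalues and the
signs
\begin{equation}
  (-\varepsilon_{0},\dots,-\varepsilon_{k-1},\varepsilon_{k+1},\dots,\varepsilon_{N+1}).
\label{removed}
\end{equation}
Since $\varepsilon_{0}=\dots=\varepsilon_{k}=-\varepsilon_{k+1}$, the first sign change
has disappeared, no new one has appeared, and the others contribute to the sum as
before. By (\ref{step}),
\[
  \sup_{x,y}|u_{x}|\le\sup_{x,y}|u'_{x}|+\zeta_{k}.
\]
After $|\mathcal{I}|$ such steps one arrives at a solution from $\mathcal{M}_{0}$, and
(\ref{dark}) gives the bound.

For (\ref{amp-u}) one proceeds from the other end. Adding a soliton of positive sign
with eigenvalue close to $b$, one may assume that $N\notin\mathcal{I}$. Remove the
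eigenvalue $\zeta_{k}$ with $k=1+\max\mathcal{I}\le N$. Now
$-\varepsilon_{k-1}=\varepsilon_{k}=\dots=\varepsilon_{N+1}$, so in (\ref{removed}) the
last sign change has disappeared and the others contribute as before. By (\ref{step}),
$\sup|u|\le\sup|u'|+1/\zeta_{k}$, and the bound follows by iteration.

To prove equality in (\ref{amp-p}), let $z_{1}<\dots<z_{J}$ be the numbers $\zeta_{k}$,
$k\in\mathcal{I}$, and put $M_{j}=(b-a)/2+z_{1}+\dots+z_{j}$. I construct soliton
solutions $u_{j}$ with three properties:
\begin{itemize}
\item the eigenvalues of $u_{j}$ are those of $z_{1},\dots,z_{j}$ that differ from $a$;
\item the terms of the sum in (\ref{amp-p}) for $u_{j}$ are $z_{1},\dots,z_{j}$;
\item $|\partial_{x}u_{j}(0,0)|=M_{j}$.
\end{itemize}
Take for $u_{0}$ the plane wave with $\sigma=1$. If $z_{1}=a$, take for $u_{1}$ the
plane wave with $\sigma=-1$, for which $|u_{x}|=(b+a)/2=M_{1}$. In all other cases put
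\[
  u_{j+1}=\mathcal{T}_{z_{j+1},\eta}\,u_{j},\qquad
  \eta=-\frac{p_{j}(0,0)}{|p_{j}(0,0)|},\qquad p_{j}=i\partial_{x}u_{j}.
\]
By (\ref{step}), $|\partial_{x}u_{j+1}(0,0)|=M_{j+1}$. It remains to identify the new
sign. The new eigenvalue exceeds all the old ones. If the new sign in (\ref{signs}) is
positive, the right-hand side of (\ref{amp-p}) equals $M_{j-1}$ for $j\ge1$ and
$M_{0}+a$ for $j=0$. Both numbers are less than $M_{j+1}$. By the upper bound and by
continuity, $\eta$ lies neither on the arc of positive sign nor at its ends. So
$u_{j+1}$ is a soliton solution whose new sign is negative, and its sum consists of
$z_{1},\dots,z_{j+1}$.

The solution $u_{J}$ has $\sigma=(-1)^{J}$ and the sign $(-1)^{J-j+1}$ at $z_{j}$, as do
the prescribed data. Inserting the missing eigenvalues with their prescribed signs and
with $c_{k}\to0$, one obtains solutions for which $|u_{x}(0,0)|\to M_{J}$.

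For (\ref{amp-u}) let $z_{1}>\dots>z_{J}$ be the numbers $\zeta_{k+1}$,
$k\in\mathcal{I}$, and $M_{j}=(b-a)/(2ab)+1/z_{1}+\dots+1/z_{j}$. Start from the plane
wave with $\sigma=1$, take for $u_{1}$ the one with $\sigma=-1$ if $z_{1}=b$, and
otherwise use $\eta=u_{j}(0,0)/|u_{j}(0,0)|$. Then $|u_{j+1}(0,0)|=M_{j+1}$. The new
eigenvalue is now the smallest, so only $\varepsilon_{0}$ is reversed. A new sign equal
to the new $\varepsilon_{0}$ would give the bound $M_{j-1}$ for $j\ge1$ and $M_{0}+1/b$
for $j=0$, both less than $M_{j+1}$. So it is the opposite one, the signs alternate, and
the proof ends as before. This proves (E).

For example, on the background $\sigma=1$ any number $N\ge1$ of anti-dark solitons has
$\mathcal{I}=\{0,N\}$, so that
\[
  \sup|u|=\frac{a+b}{2ab}+\frac{1}{\zeta_{1}} .
\]
This is the height of the tallest of them taken alone. If dark and anti-dark solitons
alternate, the maximal height grows linearly with $N$.

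\section{Limits of soliton solutions. \label{sec-lim}}

For $J\ge0$ let $\mathcal{M}_{J}$ be the set of all solutions (\ref{sol}) with
$\sigma=(-1)^{J}$ and $|\mathcal{I}|\le J$. No restriction is placed on $N$, on the
spacing of the eigenvalues or on $|c_{k}|$. For instance, $\mathcal{M}_{2K}$ contains
all solutions with $K$ anti-dark and any number of dark solitons. The second main
result is the following:

\begin{itemize}
\item[(F)]
The closure of $\mathcal{M}_{J}$ is compact, and
\begin{equation}
  \overline{\mathcal{M}}_{J}=
  \left\{\mathcal{T}_{z_{J},\eta_{J}}\cdots\mathcal{T}_{z_{1},\eta_{1}}\,u_{B}:\;
  B\in\mathcal{S},\ a\le z_{j}\le b,\ |\eta_{j}|=1\right\}.
\label{closure}
\end{equation}
\item[(G)]
Let $\mathcal{F}$ be a set of solutions (\ref{sol}) which is invariant under changes of
$|c_{1}|,\dots,|c_{N}|$. Then $\mathcal{F}$ is precompact if and only if
$|\mathcal{I}|$ is bounded on it. The same condition is necessary and sufficient for
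$\mathcal{F}$ to be uniformly bounded.
\end{itemize}

For $J=0$ statement (F) is contained in (D). Assume it for $J-1$, and let $\mathcal{K}$
be the set of all $\mathcal{T}_{z,\eta}u$ with $u\in\overline{\mathcal{M}}_{J-1}$,
$a\le z\le b$, $|\eta|=1$. It is compact as a continuous image of a compact set. One has
to show that $\mathcal{K}=\overline{\mathcal{M}}_{J}$.

The operation (\ref{signs}) affects the number of sign changes only through the
replacement of the pair $(\varepsilon_{l},\varepsilon_{l+1})$ by the triple
$(-\varepsilon_{l},\pm1,\varepsilon_{l+1})$. A pair without a change becomes a triple
with one change. A pair with a change becomes a triple with zero or two changes. So
$|\mathcal{I}|$ increases by one if the triple contains a change, and decreases by one
otherwise.

The points $(u,z,\eta)$ with $u\in\mathcal{M}_{J-1}$ for which (B) gives a soliton
solution are dense in $\overline{\mathcal{M}}_{J-1}\times[a,b]\times\{|\eta|=1\}$. By
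the above count their images belong to $\mathcal{M}_{J}$. Hence
$\mathcal{K}\subset\overline{\mathcal{M}}_{J}$.

Conversely, let $u\in\mathcal{M}_{J}$ have $N\ge1$. If $|\mathcal{I}|>0$, use (B) to
remove a soliton adjacent to a sign change. This leaves $|\mathcal{I}|-1\le J-1$
changes. If $|\mathcal{I}|=0$, then $J$ is even, so $J\ge2$, and removing any soliton
leaves one change. In both cases $u\in\mathcal{K}$. The plane wave is a limit of
one-soliton solutions with $c_{1}>0$, which have the same number of sign changes, so it
belongs to $\mathcal{K}$ too. Thus $\overline{\mathcal{M}}_{J}\subset\mathcal{K}$, and
(F) is proved.

If $|\mathcal{I}|\le J$ on $\mathcal{F}$, then
$\mathcal{F}\subset\mathcal{M}_{J}\cup\mathcal{M}_{J+1}$. This set is precompact by (F)
and uniformly bounded by (E). If $|\mathcal{I}|$ is unbounded, then so is $|u(0,0)|$,
because the supremum (\ref{amp-u}) is approached at the origin and exceeds
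$|\mathcal{I}|/b$. This proves (G).

By compactness, (\ref{closure}) is also the set of all pointwise limits of sequences
from $\mathcal{M}_{J}$. For $J>0$ the representation (\ref{closure}) of a given solution
need not be unique. Limits along sequences with $|\mathcal{I}|\to\infty$ are not
described by these results.

\section{Lattice representation. \label{sec-lat}}

I conclude with a link to the AL model. In \cite{V} the FLE is embedded in a doubly
infinite lattice on which complex conjugation acts together with a reflection of the
index. The solutions $u_{B}$ admit another representation, by a semi-infinite lattice
with the usual local conjugation. Apply to $B_{0}=B(w;x,y)$ the Schur algorithm,
\begin{equation}
  \gamma_{n}=B_{n}(0),\qquad
  B_{n}=\frac{\gamma_{n}+wB_{n+1}}{1+\bar\gamma_{n}wB_{n+1}} .
\end{equation}
It stops with $|\gamma_{N}|=1$ exactly when $B$ is a Blaschke product of degree $N$.
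Otherwise $|\gamma_{n}|<1$ for all $n$. The relation between Schur parameters and the AL
flows is well known (see \cite{N}). In the present case it takes the following form:

\begin{itemize}
\item
For every $B\in\mathcal{S}$ one has $i\partial_{x}u_{B}=s\gamma_{0}$ and
\begin{equation}
  i\partial_{x}\gamma_{n}=rs\left(1-|\gamma_{n}|^{2}\right)
  \left(\gamma_{n+1}+\gamma_{n-1}\right)+V\gamma_{n},\quad n\ge0,
  \qquad \gamma_{-1}=-\frac{s}{r}\,\gamma_{0},
\label{al}
\end{equation}
where $V=r^{2}+s^{2}-2s^{2}|\gamma_{0}|^{2}$. The $N$-dark solitons correspond to the
finite chains that end with $|\gamma_{N}|=1$.
\end{itemize}

The last assertion is (C). Equation (\ref{al}) is the value at $w=0$ of
\begin{equation}
  i\partial_{x}B_{n}=rs\left[\frac{B_{n}-\gamma_{n}}{w}
  \left(1+\bar\gamma_{n-1}wB_{n}\right)
  +\left(\gamma_{n-1}+wB_{n}\right)\left(1-\bar\gamma_{n}B_{n}\right)\right]+VB_{n},
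\label{bn}
\end{equation}
which for $n=0$ is a rearrangement of (\ref{bx}). The real function $V$ only produces a
common phase rotation of all $B_{n}$, so it can be omitted in the induction step. Put
$h=wB_{n+1}$ and $E=1+\bar\gamma_{n}h$. After multiplication by
$E^{2}/[rs(1-|\gamma_{n}|^{2})]$ and use of (\ref{al}), equation (\ref{bn}) becomes
\begin{multline*}
  \frac{ih_{x}}{rs}+E(\gamma_{n+1}+\gamma_{n-1})
  +h(\gamma_{n}+h)(\bar\gamma_{n+1}+\bar\gamma_{n-1})\\
  =E(B_{n+1}+\gamma_{n-1})+(\gamma_{n}+h)(w+\bar\gamma_{n-1}h).
\end{multline*}
The terms with $\gamma_{n-1}$ and $\bar\gamma_{n-1}$ cancel, and what remains is
(\ref{bn}) for $n+1$.

Thus, up to a common phase, translation in $x$ on the closure of the set of dark
solitons is the defocusing AL lattice on a half-line with a Robin boundary condition.

\appendix
\section{Determinant identities and the linear problem.}

Here I prove (\ref{alg}) and verify (\ref{psi}). Since
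\[
  w_{j}-\bar w_{k}=2i\,e^{i(\vartheta_{j}-\vartheta_{k})/2}
  \sin\tfrac12(\vartheta_{j}+\vartheta_{k}),
\]
one has $\Delta[d]=\det(\mathbb{I}+A)$ with
$A_{jk}=2ic_{k}e^{\xi(w_{k})}d_{k}/(w_{j}-\bar w_{k})$. Cauchy's formula for the
principal minors gives
\[
  \Delta[d]=\sum_{S\subset\{1,\dots,N\}}\ \prod_{k\in S}
  \frac{c_{k}e^{\xi(w_{k})}d_{k}}{\sin\vartheta_{k}}
  \prod_{\substack{j,k\in S\\ j<k}}t_{j}(w_{k})^{2}.
\]
If $\Delta^{(k)}$ denotes the determinant without the $k$-th soliton, this implies
\begin{equation}
  \Delta[d]=\Delta^{(k)}[d]+\frac{c_{k}e^{\xi(w_{k})}d_{k}}{\sin\vartheta_{k}}\,
  \Delta^{(k)}\left[d\,t(w_{k})^{2}\right].
\label{exp}
\end{equation}

I use the Fay identity in the form given in the appendix of \cite{V}, with the
parameters replaced by their inverses. Let $L$ and $R$ be diagonal matrices, let $LA-AR$
have rank at most one, and put $K(v)=(v-L)(v-R)^{-1}$. Then the determinants
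$\tau_{i}=\det(\mathbb{I}+AK(v_{i}))$ and
$\tau_{ij}=\det(\mathbb{I}+AK(v_{i})K(v_{j}))$ satisfy
\[
  (v_{2}-v_{3})\tau_{1}\tau_{23}+(v_{3}-v_{1})\tau_{2}\tau_{13}
  +(v_{1}-v_{2})\tau_{3}\tau_{12}=0 .
\]
For generic $A$ and fixed generic $v_{1}$ this represents $(v_{2}-v_{3})\tau_{23}$ in
the form $f_{1}(v_{2})f_{2}(v_{3})-f_{2}(v_{2})f_{1}(v_{3})$. Such expressions obey the
Pl\"ucker relation, which extends to all $A$ by continuity. In our case
$L=\operatorname{diag}(w_{k})$, $R=\operatorname{diag}(\bar w_{k})$ and
$\operatorname{diag}t(v)=RK(v)$. So the determinants
$\Delta_{ij}=\Delta[d\,t(v_{i})t(v_{j})]$ satisfy
\begin{multline}
  (v_{0}-v_{1})(v_{2}-v_{3})\Delta_{01}\Delta_{23}
  +(v_{0}-v_{2})(v_{3}-v_{1})\Delta_{02}\Delta_{13}\\
  +(v_{0}-v_{3})(v_{1}-v_{2})\Delta_{03}\Delta_{12}=0 .
\label{fay}
\end{multline}
By (\ref{tval}), the choice $(v_{0},v_{1},v_{2},v_{3})=(w,-r/s,0,-s/r)$ and
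$d=\boldsymbol\nu^{-1}$ gives (\ref{alg}).

Next replace $d$ by $d/t(v_{1})$ in (\ref{fay}) and differentiate with respect to
$v_{0}$ at $v_{0}=v_{1}=v$. With $\Delta_{i}=\Delta[d\,t(v_{i})]$ the result is
\begin{multline}
  (v-v_{2})(v-v_{3})
  \left(\Delta_{3}\,\nabla_{v}\Delta_{2}-\Delta_{2}\,\nabla_{v}\Delta_{3}\right)\\
  =(v_{2}-v_{3})\left(\Delta[d\,t(v)]\,
  \Delta\!\left[\frac{d\,t(v_{2})t(v_{3})}{t(v)}\right]-\Delta_{2}\Delta_{3}\right),
\label{dfay}
\end{multline}
where
\[
  \nabla_{v}=\sum_{k}\frac{2i\sin\vartheta_{k}}{(v-w_{k})(v-\bar w_{k})}\;
  c_{k}\frac{\partial}{\partial c_{k}} .
\]
Since $\xi(w_{k})=2rs\sin\vartheta_{k}\,\bigl(x-y/(\kappa\zeta_{k}^{2})\bigr)$, the
derivatives act on the determinants as
\[
  \partial_{x}=-irs\lim_{v\to\infty}v^{2}\nabla_{v},
  \qquad
  \partial_{y}=\frac{ir}{\kappa s}\,\nabla_{-r/s}.
\]
Take $d=\boldsymbol\mu^{-1}$, $v_{2}=w$, $v_{3}=-s/r$, so that
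$\Delta_{2}/\Delta_{3}=Y$. Then (\ref{dfay}) with $v\to\infty$ and with $v=-r/s$ gives
\begin{align*}
  Y_{x}&=-is(s+rw)\left[\frac{\omega^{-2}_{-1}\,\omega^{1}_{0}(w)}
  {(\omega^{0}_{-1})^{2}}-Y\right],\\
  Y_{y}&=\frac{irs(s+rw)}{\kappa^{2}(r+sw)}
  \left[\frac{\omega^{-2}_{1}\,\omega^{1}_{-2}(w)}{(\omega^{0}_{-1})^{2}}-Y\right].
\end{align*}
Using (\ref{sol}), (\ref{xy}) and eliminating $\omega^{1}_{-2}(w)$ by (\ref{alg}) one
obtains
\begin{align*}
  Y_{x}&=is(s+rw)\,Y-i(s+rw)\,\bar p\,e^{-i\varphi}X,\\
  Y_{y}&=i\left[|u|^{2}-\frac{rs(s+rw)}{\kappa^{2}(r+sw)}\right]Y
  +\frac{iw}{r+sw}\,\bar u\,e^{-i\varphi}X .
\end{align*}
Together with the elementary identities
\begin{gather*}
  \kappa-rs\left(w-w^{-1}\right)+2s(s+rw)=\Lambda,\\
  \left(r^{2}+s^{2}\right)\Lambda+\kappa rs\left(w-w^{-1}\right)
  -2rs\,w^{-1}(s+rw)^{2}=\kappa^{2},
\end{gather*}
these are the second rows of both equations (\ref{lax}) for the vector (\ref{psi}). The
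first rows follow by complex conjugation, because $\psi_{1}=\mu(w)\bar\psi_{2}$ with
$|\mu(w)|=1$.

\begin{thebibliography}{99}

\bibitem{F} Fokas A S 1995 On a class of physically important integrable equations
\emph{Physica D} \textbf{87} 145

\bibitem{L} Lenells J 2009 Exactly solvable model for nonlinear pulse propagation in
optical fibers \emph{Stud. Appl. Math.} \textbf{123} 215

\bibitem{LF} Lenells J and Fokas A S 2009 On a novel integrable generalization of the
nonlinear Schr\"odinger equation \emph{Nonlinearity} \textbf{22} 11

\bibitem{V} Vekslerchik V E 2011 Lattice representation and dark solitons of the
Fokas-Lenells equation \emph{Nonlinearity} \textbf{24} 1165 (arXiv:1103.4701)

\bibitem{M} Matsuno Y 2012 A direct method of solution for the Fokas-Lenells derivative
nonlinear Schr\"odinger equation: II. Dark soliton solutions \emph{J. Phys. A}
\textbf{45} 475202 (arXiv:1210.3105)

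\bibitem{ZFH} Zhao P, Fan E and Hou Y 2013 Algebro-geometric solutions and their
reductions for the Fokas-Lenells hierarchy, arXiv:1305.0122

\bibitem{ZF} Zhao Y and Fan E 2019 Inverse scattering transformation for the
Fokas-Lenells equation with nonzero boundary conditions, arXiv:1912.12400

\bibitem{MY} M\"uller-Hoissen F and Ye R 2025 Miura transformation in bidifferential
calculus and a vectorial Darboux transformation for the Fokas-Lenells equation,
arXiv:2504.12822

\bibitem{FTY} Feng B-F, Tang W and Yu G-F 2026 Asymptotic analysis of $N$-elliptic
localized solutions for the Fokas-Lenells equation, arXiv:2607.06409

\bibitem{LM} Lundina D Sh and Marchenko V A 1993 Compactness of the set of multisoliton
solutions of the nonlinear Schr\"odinger equation \emph{Russian Acad. Sci. Sb. Math.}
\textbf{75} 429

\bibitem{HMR} Hur I, McBride M and Remling C 2014 The Marchenko representation of
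reflectionless Jacobi and Schr\"odinger operators, arXiv:1401.7704

\bibitem{RZ} Remling C and Zeng J 2024 Reflectionless Dirac operators and canonical
systems, arXiv:2410.20218

\bibitem{BWYZ} Bertola M, Wang D-S, Yan P and Zhu D 2026 Arbitrary-genus dark soliton
gases in the defocusing nonlinear Schr\"odinger hydrodynamics, arXiv:2605.18651

\bibitem{WW} Wang D-S and Wang X 2026 Soliton gas for the derivative nonlinear
Schr\"odinger equation: continuum dbar-problem, genus reduction and asymptotics,
arXiv:2606.24435

\bibitem{BT} Bertola M and Tovbis A 2016 Maximum amplitudes of finite-gap solutions for
the focusing nonlinear Schr\"odinger equation, arXiv:1601.00875

\bibitem{W} Wright O C 2020 Maximal amplitudes of hyperelliptic solutions of the
derivative nonlinear Schr\"odinger equation \emph{Stud. Appl. Math.} \textbf{144}

\bibitem{CANB} Chin S A, Ashour O A, Nikoli\'c S N and Beli\'c M R 2016 Peak-height
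formula for higher-order breathers of the nonlinear Schr\"odinger equation on
non-uniform backgrounds, arXiv:1611.02753

\bibitem{S} Steudel H 2003 The hierarchy of multi-soliton solutions of the derivative
nonlinear Schr\"odinger equation \emph{J. Phys. A} \textbf{36} 1931

\bibitem{XHW} Xu S, He J and Wang L 2011 The Darboux transformation of the derivative
nonlinear Schr\"odinger equation, arXiv:1109.0674

\bibitem{G} Garnett J B 1981 \emph{Bounded Analytic Functions} (New York: Academic
Press)

\bibitem{N} Nenciu I 2005 Lax pairs for the Ablowitz-Ladik system via orthogonal
polynomials on the unit circle \emph{Int. Math. Res. Not.} \textbf{2005} 647

\end{thebibliography}

\end{document}
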